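\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The $\sqrt{\log n}$ Barrier in Online Text Indexing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A text of length $n$ over an alphabet of size $\sigma$ fits in $N=n/\log_\sigma n$ machine words. The fastest published algorithms that index it, or compute its Lempel--Ziv (LZ77) parsing, take time $O(N\min(\log_\sigma n,\sqrt{\log n}))$. We prove that no algorithm that must answer while the text arrives can beat this bound by more than a factor $O(\log\log n)$. The lower bound is unconditional: it holds in the cell-probe model, on a uniformly random text. It applies to LZ77 parsing and to any index that serves one search per appended word. It loses only one more $\log\log n$ factor when the answers may lag $n/2^{\sqrt{\log n}}$ symbols behind the input.

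We also prove a tradeoff. An index for binary text that spends time $t_u$ per appended word and $t_q$ per search must have $t_u\,t_q\log(2+t_q)=\Omega(\log n/\log\log n)$. We give an online index, for patterns of any one length $O(\log_\sigma n)$, that meets these bounds up to doubly logarithmic factors. For constant query time the bounds match exactly, and the construction time on binary text is $\Theta(n/\log\log n)$.
\end{abstract}

\section{Introduction}

On a RAM with words of $\Theta(\log n)$ bits, a text $T[0..n-1]$ over the alphabet $[0..\sigma-1]$ can be read in time $O(N)$, where $N=n/\log_\sigma n$. One may hope to index it within that time, and then to search for a pattern of length $q$ in time $O(1+q/\log_\sigma n)$. Munro, Navarro and Nekrich \cite{MNN} gave the first index built in $o(n)$ time and searched in $o(q)$ time. They closed by observing that no known lower bound excludes the optimal times.

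Kempa and Kociumaka obtained time $O(N\min(\log_\sigma n,\sqrt{\log n}))$ for the Burrows--Wheeler transform \cite{KK19}, for compressed indexes \cite{KK23,KK26b}, and for the LZ77 parsing \cite{KK24}. The same factor $\sqrt{\log n}$ appears in counting inversions \cite{CP10}. The evidence that it is necessary is conditional: it rests on the assumed hardness of dictionary matching \cite{KK25}. The unconditional bound of \cite{KK26a} relates space to query time and does not address construction. It would also be unsafe to argue that data must be moved as indivisible items, since coding has recently beaten such a bound for external sorting \cite{LLL26}.

In this paper we prove that the factor $\sqrt{\log n}$ is necessary, up to doubly logarithmic terms, when the text is processed {\em online}. This is the setting of the classical suffix tree construction \cite{Ukk95} and of real-time indexes \cite{KN26}. We work in the cell-probe model, so the algorithm may encode the text in any way and compute for free. An index that serves one search per appended word, or an algorithm that outputs the LZ77 phrases as they end, needs time
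\[
\Omega\!\left(\frac{N\min(\log_\sigma n,\sqrt{\log n})}{\log\log n}\right)
\]
(Theorem~\ref{thm:total}). To our knowledge, no bound of the form $\omega(N)$ was known for these tasks in an unrestricted model. For $\log\sigma\ge\sqrt{\log n}$ our bound is $\Omega(n/\log\log n)$, so packing symbols into words hardly helps. This is also the alphabet size at which the static constructions stop being sublinear.

The bound tolerates very long delays. With $(\log\log n)^2$ in the denominator, it still holds if each answer may be postponed by $n/2^{\sqrt{\log n}}=n^{1-o(1)}$ symbols. We do not prove it for fully offline algorithms. In the cell-probe model those can read the whole text and finish after $O(N)$ probes, so some limit on the delay is needed.

When appends and searches are charged separately we obtain a tradeoff (Theorem~\ref{thm:tradeoff}; see Table~\ref{tab}). It shows that an online index on a small alphabet cannot have both optimal construction time and optimal query time. On binary text it even excludes the times achieved by the static index of \cite{KK23}. Theorem~\ref{thm:upper} gives a nearly matching online index for patterns of one fixed length, which is the case in which our lower bound is proved.

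\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c}
Source & Setting & Time per word of text & Query time\\ \hline
Munro et al.\ \cite{MNN} & static & $O(\sqrt{\log n}\,(\log\log n)^2)$ & $O(\log n)$\\
Kempa and Kociumaka \cite{KK23} & static & $O(\sqrt{\log n})$ & $O(\log^\varepsilon n)$\\ \hline
Suffix tree \cite{Ukk95} & online & $O(\log n)$ & $O(\log n)$\\
Hashing \cite{DKM94} & online, fixed $q$ & $O(\log n)$ & $O(1)$\\ \hline
\textbf{Theorem~\ref{thm:upper}} & online, fixed $q$ & $O(\log n/\log\log n)$ & $O(1)$\\
\textbf{Theorem~\ref{thm:upper}} & online, fixed $q$ & $O((\log n)/g)$ & $O(g)$\\
\textbf{Theorem~\ref{thm:tradeoff}} & online, fixed $q$ & $\Omega\big(\frac{\log n}{t_q\log(2+t_q)\log\log n}\big)$ & $t_q$
\end{tabular}
\caption{Indexing a binary text for patterns of length $q=\Theta(\log n)$. Here $\varepsilon>0$ is any constant and $1\le g\le\sqrt{\log n}$. Construction times in the last four rows are expected.}
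\label{tab}
\end{table}

The closest earlier lower bounds are those of Verbin and Zhang \cite{VZ13} and of Iacono and P\u{a}tra\c{s}cu \cite{IP12}, for dictionaries that spend less than one probe per inserted key. Their keys are independent. The substrings of a text overlap, and Theorem~\ref{thm:upper} shows that this makes them easier to store. Cell-probe bounds are also known for online Hamming distances \cite{CJS13}, where they come from the amount of information in the outputs.

We cut the past into epochs of geometrically decreasing lengths, as Fredman and Saks do \cite{FS89}. If searches seldom read the cells written in an epoch, then the {\em addresses} of those cells tell us that most patterns do not occur in it. They can be summarized in few bits, as in \cite{PD06,PT11}, which gives an approximate membership filter for the substrings of the epoch. Our main new ingredient is a lower bound on the size of such a filter: in the $I$ oldest epochs, one bit can serve only about $I\log\log n$ consecutive positions of a binary text. Thus either searches visit most of these $I$ epochs, or each appended word causes about $(\log n)/I$ writes, ignoring doubly logarithmic factors. The two costs balance at $\sqrt{\log n}$. We handle long delays with cell sampling \cite{PTW10,Lar12}.

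\section{Preliminaries and Absence Tests}
\label{sec:prelim}

Let $\Sigma=[0..\sigma-1]$ with $2\le\sigma\le n$. We write $L=\log_2 n$, $\ell=\log_\sigma n$ and $N=n/\ell$, and assume that $n$ is large. The substring $T[i..j)$ excludes position $j$. A {\em $q$-gram} is a string of length $q$, and the {\em density} of $Z\subseteq\Sigma^q$ is $|Z|/\sigma^q$. Until Section~\ref{sec:index}, the text is uniformly random and
\[
q=\lceil\log_\sigma(64n)\rceil,\qquad\text{so}\quad \ell\le q\le \ell+7 .
\]

In the cell-probe model \cite{Yao81} the memory has $2^w$ cells of $w=\Theta(L)$ bits, and only reads and writes are charged. The initial memory may contain any tables that do not depend on the text. The text arrives in {\em blocks} of $q$ symbols, and only the memory is kept from one block to the next. Algorithms may consult a random string for free, but must always be correct. The {\em cost} is the expected number of probes, plus $N$ for receiving the text. A lower bound on the cost is a lower bound on the expected time in the word RAM.

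We study three tasks.
\begin{enumerate}
\item An {\em online index} appends each block. Between blocks it can be asked whether a given $q$-gram occurs in the text received so far.
\item {\em Repeat detection} reports, for each block, whether it occurs in the concatenation of the previous blocks. An online index solves this with one search and one append per block.
\item {\em LZ77 parsing} \cite{ZL77} cuts $T$ into phrases. The phrase that starts at $p$ is the shortest prefix of $T[p..n)$ that has no occurrence starting before $p$; the last phrase may be cut short by the end of $T$. The algorithm reports the two ends of each phrase.
\end{enumerate}
In the last two tasks, we say that the {\em delay} is $\Delta$ if the answer on a block or phrase that ends at position $p$ is given after $T[p]$ is received, and before any block that starts after $p+\Delta$ is received.

\begin{lemma}\label{lem:new}
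Given any value of $T[0..p)$, the probability that $T[p..p+q)$ has an occurrence starting before $p$ is at most $1/64$.
\end{lemma}
\begin{proof}
For each $x<p$, exactly one value of $T[p..p+q)$ makes it equal to $T[x..x+q)$, even if the two overlap. The probability is thus at most $n/\sigma^q$.
\end{proof}

We group the blocks into {\em chunks} of $b$ symbols, where $b$ is a multiple of $q$ and $R=\lfloor n/b\rfloor\ge8$. {\em Time $s$} is the moment just before chunk $s+1$ is received, and $T_s$ is the text received by then. A {\em random time} is a uniformly chosen integer $s\in[R/2,3R/4]$; there are at least $R/8$ choices.

Suppose that the cost is at most $t_uN=un$, where $u=t_u/\ell$. Consider $r$ consecutive chunks at a fixed offset from a random time. Each chunk is among them for at most $r$ choices of $s$, and $n\le 2Rb$. Hence the expected number of probes made on them is at most
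\begin{equation}\label{eq:window}
un\cdot\frac{r}{R/8}\le 16\,urb .
\end{equation}

Our three tasks share one feature: their answers certify that many random $q$-grams have not yet appeared.

\begin{definition}
An {\em absence test of order $D$} at time $s$ is a procedure that draws a random input $Y$, independently of $T_s$, reads cells of the memory at time $s$, and outputs a set of $q$-grams. For every value of $T_s$ and of the algorithm's random string, it must satisfy:
\begin{itemize}
\item[(a)] for every $Y$, no output $q$-gram occurs in $T_s$;
\item[(b)] for every $Z\subseteq\Sigma^q$ of density at least $1/16$, the probability over $Y$ that no output $q$-gram is in $Z$ is at most $e^{-D/32}$.
\end{itemize}
\end{definition}

A test may simulate further operations of the algorithm. It keeps their writes in a private copy, and we count only the distinct cells that it reads from the memory at time $s$.

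\section{Lower Bounds}
\label{sec:lower}

Our bounds follow from one statement, proved in Sections~\ref{sec:filters} and~\ref{sec:epochs}. It says that an algorithm that writes little has no cheap absence test.

\begin{lemma}\label{lem:main}
Let $t_u,t\ge1$ and $\lambda=\log(2+t)$. Suppose that an algorithm of cost at most $t_uN$ has absence tests of order $D$, with $100\le D\le100b$, that read at most $tD$ cells in expectation at a random time. Then either $t_u\lambda>2^{-16}\ell$, or
\[
t=\Omega\!\left(\Big(\frac1D+\frac1{\log L}\Big)\cdot\frac{\min\big(L/(t_u\lambda),\,\log R\big)}{\log L}\right).
\]
\end{lemma}

\paragraph{Searches.}
For an online index we take $b=q$. The test draws $D=100$ independent uniform $q$-grams, searches for each of them in the memory at time $s$, and outputs those that are absent. The $q$-grams of $T_s$ have density at most $1/64$. Each draw thus gives an output in $Z$ with probability at least $1/16-1/64>1/32$, and (b) follows. We apply Lemma~\ref{lem:main} with $t=t_q$ and $\log R=\Theta(L)$, and obtain our first result.

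\begin{theorem}\label{thm:tradeoff}
Let $t_u,t_q\ge1$. Suppose that an online index appends a uniformly random text at cost at most $t_uN$, and that after any number of appends it searches for a uniformly random $q$-gram in at most $t_q$ expected probes. Then
\[
t_u\log(2+t_q)=\Omega\!\left(\min\Big(\log_\sigma n,\ \frac{\log n}{t_q\log\log n}\Big)\right).
\]
\end{theorem}

\paragraph{Repeat detection.}For delay $\Delta$, let $b$ be the least multiple of $2q$ that is at least $\max(\Delta,200q)$, and let $D=b/(2q)$. The input $Y$ is a pair of uniformly random chunks, and the test runs the algorithm on them as chunks $s+1$ and $s+2$. All the answers on chunk $s+1$ are given during this run.

The test outputs the blocks of chunk $s+1$ that are reported as new, so (a) holds. Given the text before it, each of these $2D$ blocks is new and in $Z$ with probability at least $3/64$. So (b) holds.

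\paragraph{LZ77 parsing.}
We use the same $b$, $D$ and $Y$. For each reported phrase of length at most $q$ that starts at a position $p$, the test outputs $T[p..p+q)$, provided this $q$-gram lies inside chunk $s+1$. The phrase has no earlier occurrence, so the $q$-gram has none either, and (a) holds.

To prove (b), cut chunk $s+1$ into $D$ slots of length $2q$. Consider the slot that starts at $p$, and condition on $T[0..p)$. If no phrase starts in $[p+1..p+q]$, then $T[p..p+q)$ lies inside a phrase and avoids its last symbol, so it has an earlier occurrence. By Lemma~\ref{lem:new} this has probability at most $1/64$.

Otherwise let $p'$ be the first phrase start after $p$. Whether $p'$ takes a given value $x$ depends only on $T[0..x)$. So, given $p'$ and $T[0..p')$, the $q$-gram $T[p'..p'+q)$ is uniform, and it lies inside the slot. With probability at least $3/64$ it is in $Z$ and has no earlier occurrence. In that case the phrase at $p'$ has length at most $q$, and the test outputs the $q$-gram.

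Each slot therefore succeeds with probability at least $\frac{63}{64}\cdot\frac3{64}>\frac1{32}$, given all the text before it. Its success is determined by the text up to its end. Hence all $D$ slots fail with probability at most $e^{-D/32}$.

\paragraph{Analysis.}
Let the cost of either task be $t_uN$, so $t_u\ge1$. The theorem below is immediate if $\ell<7$, if $t_u\ge L$, or if $R<8$ (which forces $\Delta>n/16$), so we exclude these cases. By (\ref{eq:window}) with $r=2$, the test reads at most $32ub=64uqD\le128\,t_uD$ cells in expectation. We apply Lemma~\ref{lem:main} with $t=128\,t_u$ and $\lambda=O(\log L)$.

Its first alternative gives $t_u=\Omega(\ell/\log L)$. Consider the second. If $\Delta=O(\ell)$, then $D=O(1)$ and $\log R=\Theta(L)$, and we get $t_u^2=\Omega(L/\log^2L)$. For arbitrary $\Delta$ we get $t_u^2=\Omega(L/\log^3L)$ or $t_u=\Omega(\log R/\log^2L)$, where $\log R=\Omega(\log(n/\Delta))$. This proves our main result.

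\begin{theorem}\label{thm:total}
On a uniformly random text, every algorithm for repeat detection or LZ77 parsing with delay $\Delta=O(\log_\sigma n)$ has cost
\[
\Omega\!\left(\frac{N\min(\log_\sigma n,\sqrt{\log n})}{\log\log n}\right).
\]
With any delay $1\le\Delta\le n$, the cost is
\[
\Omega\!\left(\frac{N\min\big(\log_\sigma n,\sqrt{\log n},\,\log(n/\Delta)\big)}{(\log\log n)^2}\right).
\]
\end{theorem}

Theorem~\ref{thm:total} bounds the total work. It therefore also covers indexes that postpone their construction until searches arrive, or that reorganize themselves during searches.

\section{Filters for Random Texts}
\label{sec:filters}

A {\em filter} for a string $X$ is a set $Z\subseteq\Sigma^q$ of density less than $1/16$ that contains all the $q$-grams of $X$. For independent keys, a filter needs a constant number of bits per key \cite{CFG78}. Overlapping keys can share their bits, and we now bound the extent of this sharing. The argument looks at every $j$th $q$-gram, where $j$ is large enough that strings of length $q-j$ occur in $X$ with nearly uniform frequencies.

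\begin{lemma}\label{lem:filter}
Let $1\le j\le q$, $m\ge2q$ and $h=\lfloor(m-q)/j\rfloor+1$, and assume $h\ge64\,\sigma^{q-j}$. There is a set of {\em balanced} strings in $\Sigma^m$ such that, for a uniformly random $X\in\Sigma^m$:
\begin{enumerate}
\item $X$ is balanced with probability at least $15/16$;
\item for every fixed $Z$, the probability that $X$ is balanced and $Z$ is a filter for $X$ is at most $2^{-h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_i=X[ij..ij+q)$ for $0\le i<h$, and call its first $q-j$ symbols its {\em context}. There are $V=\sigma^{q-j}$ possible contexts. Let $h_v$ be the number of indices $i$ with context $v$. We say that $X$ is balanced if $\sum_v(h_v-h/V)^2\le16h$.

Two different indices have equal contexts with probability exactly $1/V$, even if they overlap, since each symbol of the later context must repeat an earlier symbol. Hence
\[
\E\sum_v(h_v-h/V)^2=h+\frac{h(h-1)}V-\frac{h^2}V\le h ,
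\]
and part 1 follows from Markov's inequality.

Now fix $Z$ of density less than $1/16$. Call a context {\em full} if more than a quarter of its $\sigma^j$ extensions are in $Z$. Fewer than $V/4$ contexts are full. If $X$ is balanced, then by the Cauchy--Schwarz inequality the number of indices with a full context is at most
\[
\frac h4+\sqrt{\frac V4\cdot16h}\le\frac h2 .
\]

Define $W_i=0$ if $G_i\notin Z$. If $G_i\in Z$, let $W_i=1$ when its context is full, and $W_i=4$ otherwise. The prefix $X[0..ij+q-j)$ determines $G_0,\ldots,G_{i-1}$ and the context of $G_i$, and the last $j$ symbols of $G_i$ are independent of it. Given this prefix, $W_i$ has expectation at most $1$. Thus $\E\prod_iW_i\le1$. When $X$ is balanced and $Z$ is a filter for it, the product is at least $4^{h/2}=2^h$. Markov's inequality gives part 2.
\end{proof}

\section{Epochs}
\label{sec:epochs}

We now prove Lemma~\ref{lem:main}. Assume $t_u\lambda\le2^{-16}\ell$, so that in particular $\ell\ge2^{16}$. Let
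\[
\beta=\lceil L\rceil^4,\qquad
I=\left\lfloor\frac{\min\big(2^{-15}L/(t_u\lambda),\ \log(R/2)\big)}{\log\beta}\right\rfloor-1 .
\]
If $I<1$, the claim follows from $t\ge1$. So assume $I\ge1$.

Let $r_0$ be the largest power of $\beta$ not exceeding $R/2$, and let $r_i=r_0/\beta^i$. Note that $r_I\ge1$. For a random time $s$ and $0\le i<I$, {\em epoch $i$} consists of chunks $s-r_i+1,\ldots,s-r_{i+1}$. Let $A_i$ be the set of cells whose last write before time $s$ was made during epoch $i$.

\begin{lemma}\label{lem:epoch}
For each $0\le i<I$, the expected number of cells of $A_i$ read by the test is at least $\frac1{32}\max\big(1,D/(128\ln\beta)\big)$.
\end{lemma}

The sets $A_i$ are disjoint and $\log\beta=O(\log L)$, so adding these bounds proves Lemma~\ref{lem:main}.

For the rest of the section we fix $i$ and write $A=A_i$. Let $\mu$ be the expectation in Lemma~\ref{lem:epoch}, and let $a=\lfloor32\mu\rfloor$. It suffices to prove $a\ln\beta>D/128$, which also implies $a\ge1$. We assume
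\begin{equation}\label{eq:assume}
a\ln\beta\le D/128 ,
\end{equation}
and show how to guess a filter for the text of the epoch with a higher probability than Lemma~\ref{lem:filter} allows.

\paragraph{Parameters.}
Let $X$ be the text of the epoch and $m$ its length. Since $m\ge r_ib/2$, we have
\[
m\ge\beta b/2\ge2q\qquad\text{and}\qquad m\ge n/(8\beta^I).
\]
Put $j=1+\lceil\log_\sigma\beta^{I+1}\rceil$. By the choice of $I$, we have $j\le2+2^{-15}\ell\le q$, and
\begin{equation}\label{eq:small}
\lambda uj\le\frac{2\lambda t_u}{\ell}+\frac{\lambda t_u(I+1)\log\beta}{L}\le2^{-14}.
\end{equation}
Let $h$ be as in Lemma~\ref{lem:filter}. Then $h\ge m/(2j)\ge n/(16j\beta^I)$, whereas $\sigma^{q-j}<64n/\beta^{I+1}$. Since $j=O(L)$, we get $h\ge64\sigma^{q-j}$, and the lemma applies to $X$. We also have $h\ge\beta b/(4j)$. Therefore $h$ tends to infinity with $n$, and
\begin{equation}\label{eq:D}
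D=O(hL/\beta).
\end{equation}

\paragraph{Good outcomes.}
Let $B$ be the set of cells written after the epoch and before time $s$. By (\ref{eq:window}), $\E|A|\le32um$ and $\E|B|\le32um/\beta$. An {\em outcome} consists of $s$, the algorithm's random string, and $T_s$. We call it {\em good} if:
\begin{enumerate}
\item $X$ is balanced;
\item $|A|\le256um$ and $|B|\le256um/\beta$;
\item on average over $Y$, the test reads at most $8tD$ cells, and at most $8\mu$ cells of $A$.
\end{enumerate}
By Lemma~\ref{lem:filter} and four uses of Markov's inequality, an outcome is good with probability at least $1-\frac1{16}-\frac48>\frac14$.

Fix $s$, the random string, and the text before the epoch, so that the conditional probability of a good outcome is still at least $1/4$. This fixes the memory $M$ at the start of the epoch. The string $X$ remains uniform.

\paragraph{Guessing a filter.}
Let $\delta=2^{-13}/(2+t)$ and $z=\lceil512um/\beta\rceil+a+1$. A {\em guess} consists of two objects, drawn independently of each other and of the text:
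\begin{itemize}
\item a set $F$ that contains each address independently with probability $\delta$;
\item a {\em patch}, drawn uniformly from the lists of at most $z$ pairs (address, contents). There are at most $2^{2wz+1}$ such lists.
\end{itemize}
Given a guess, we simulate the test on every input $Y$. When it reads a cell that is listed in the patch, we return the listed contents. When it reads an unlisted cell of $F$, we abort. In all other cases we return the contents of the cell in $M$. We say that $Y$ {\em survives} if the simulation finishes without aborting.

Let $Z$ be the set of $q$-grams that are not output on any surviving input. The set $Z$ is determined by the guess and by what we have fixed, so it is independent of $X$.

\begin{lemma}\label{lem:guess}
For every good outcome, $Z$ is a filter for $X$ with probability at least $2^{-h/2-o(h)}$ over the guess.
\end{lemma}
\begin{proof}
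Call $Y$ {\em cheap} if the real test reads at most $32tD$ cells on it, at most $a$ of them in $A$. By Markov's inequality, the first condition fails with probability at most $1/4$, and the second with probability at most $8\mu/(a+1)<1/4$. So $Y$ is cheap with probability at least $1/2$.

A uniformly random subset of $A$ of size $\min(|A|,\lceil|A|/\beta\rceil+a)$ contains any given set of at most $a$ cells of $A$ with probability at least $\beta^{-a}$. Hence there is a subset $P\subseteq A$ of this size such that, with probability at least $\beta^{-a}/2$, the input $Y$ is cheap and all the cells of $A$ that it reads are in $P$. Call such inputs {\em covered}. Note that $|B\cup P|\le z$.

Condition on the event that $F\supseteq A$ and that the patch lists exactly the cells of $B\cup P$, by increasing address, with their true contents at time $s$. This event has probability at least $\delta^{|A|}\,2^{-2wz-1}$. A cell outside $A\cup B$ has the same contents in $M$ as at time $s$. Therefore every simulation that does not abort coincides with the real test. By property (a), $Z$ contains all the $q$-grams of $X$.

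It remains to bound the density of $Z$. Under our conditioning, the addresses outside $A$ still belong to $F$ independently with probability $\delta$. A covered input thus survives with probability at least
\[
(1-\delta)^{32tD}\ge e^{-64\delta tD}\ge e^{-D/128}.
\]
Let $S\in[0,1]$ be the probability over $Y$ of surviving, regarded as a function of $F$. By (\ref{eq:assume}),
\[
\E S\ge\tfrac12\beta^{-a}e^{-D/128}\ge\tfrac12e^{-D/64}.
\]
It follows that $S\ge\frac14e^{-D/64}$ with probability at least $\frac14e^{-D/64}$. In that case $S>e^{-D/32}$, because $D\ge100$. On surviving inputs the real test outputs nothing from $Z$, so property (b) forces the density of $Z$ to be less than $1/16$.

The guess therefore gives a filter with probability at least
\[
\delta^{|A|}\cdot2^{-2wz-1}\cdot\tfrac14e^{-D/64}.
\]
We have $\log(1/\delta)=13+\lambda\le14\lambda$ and $m\le2jh$. By (\ref{eq:small}),
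\[
|A|\log(1/\delta)\le256\cdot14\cdot2\,\lambda ujh\le h/2 .
\]
Finally $a\le D$ by (\ref{eq:assume}), so (\ref{eq:small}) and (\ref{eq:D}) give $wz+D=O(hL^2/\beta)=o(h)$.
\end{proof}

Consider the event that $X$ is balanced and $Z$ is a filter for it, where both the remaining text and the guess are random. By Lemma~\ref{lem:guess}, its probability is at least $\frac14\cdot2^{-h/2-o(h)}$. Since $Z$ is independent of $X$, Lemma~\ref{lem:filter} bounds the same probability by $2^{-h}$. This contradiction proves Lemma~\ref{lem:epoch}, and with it Theorems~\ref{thm:tradeoff} and~\ref{thm:total}.

\section{Index for Fixed-Length Patterns}
\label{sec:index}

We now give an online index on the word RAM. The text is arbitrary and has length at most $n$, and the pattern length $q=O(\ell)$ is fixed in advance. As in \cite{MNN}, we sample positions of the text and keep a short context around each one. The sampling uses minimizers \cite{SWA03,RHH04}, and treats periodic regions separately as in \cite{KK19}. The contexts are moved through buffers \cite{Arg03} that are packed into words \cite{CP10}.

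Our hash tables take constant worst-case time per lookup and constant expected amortized time per insertion \cite{DKM94}. Inserting every $q$-gram into one such table gives $t_u=O(\ell)$ and $t_q=O(1)$, which suffices when $\sigma>n^{1/4}$.

For smaller alphabets, we encode a symbol with bits $x_1\cdots x_k$ as $110x_10x_20\cdots x_k0$, using table lookups to convert a word in constant time. The string $11$ occurs only at the start of a code, so occurrences are preserved and no new ones arise. Lengths grow by a factor $O(\log\sigma)$, and from now on we assume a binary text. All our lookup tables are independent of the text and are built in time $O(n^{2/3})$.

Let $g\le\sqrt L$ be a power of two. An {\em item} is a substring of length $q+g-1$. It contains $g$ $q$-grams, at {\em offsets} $0,\ldots,g-1$. We will store $O(n/g)$ items, so that a $q$-gram $Q$ needs to be looked for at a single offset $a(Q)$.

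\paragraph{Sampling.}
Give the strings of length $3g$ a uniformly random order. A position $i$ is {\em good} if the $g$ strings $T[x..x+3g)$ with $i\le x<i+g$ are distinct. Its {\em anchor} is then the position $x$ of the least of them. Both notions depend only on $T[i..i+4g)$, so they also make sense inside a pattern.

If a $q$-gram $Q$ has a good position in $[0..q-4g]$, let $\alpha$ be the anchor of the first one, and define $a(Q)=(-\alpha)\bmod g$. The first good position of a string of $O(L)$ bits, and its anchor, are found with $O(1)$ table lookups on overlapping pieces of $\lfloor L/2\rfloor$ bits.

We process the starting positions in {\em groups} $[p..p+g)$, for $p=g,2g,\ldots$, as soon as $T[0..p+q+2g)$ has arrived. A group is {\em regular} if some position in $[p+g-1..p+q-4g]$ is good. In that case we collect the anchor of the first such position, and the distinct anchors of the good positions in $[p..p+g-1)$, which a table lists. For each collected anchor $\alpha$, we insert the at most two items that start in $[p-g+1..p+g)$ at a position congruent to $\alpha$ modulo $g$.

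\begin{lemma}\label{lem:sampling}
A regular group inserts $O(1)$ items in expectation, and each $q$-gram $Q$ that starts in the group appears in one of them at offset $a(Q)$. Over all irregular groups, the string $T[p..p+q+g-1)$ takes only $2^{O(g)}$ values.
\end{lemma}
\begin{proof}
Let $i<i'$ be good positions at distance $d<g$. At least $g$ distinct strings of length $3g$ start in $[i..i'+g)$, and at most $2d$ of them start at a position covered by only one of $[i..i+g)$ and $[i'..i'+g)$. Unless the least string is one of those, $i$ and $i'$ have the same anchor. So their anchors differ with probability at most $2d/g$. Adding over successive good positions, a group collects at most four anchors in expectation.

Let $Q$ start at position $x$ of a regular group. The first good position at or after $x$ is at most $p+q-4g$, so it is the one that defines $a(Q)$. Its anchor was collected, and is congruent to $x-a(Q)$ modulo $g$. Thus the item that starts at $x-a(Q)$ was inserted.

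If a position $i$ is not good, then $T[i+g..i+3g)$ has a period less than $g$. Such a period persists along consecutive positions that are not good. Indeed, suppose that period $\pi<g$ holds up to position $y-1$, where $y=i+3g$, and that $T[i+g+1..y+1)$ has period $\pi'<g$. Then
\[
T[y]=T[y-\pi']=T[y-\pi'-\pi]=T[y-\pi].
\]
So for an irregular group, either $q<5g$, or $T[p+2g-1..p+q-g)$ has a period less than $g$. In both cases $T[p..p+q+g-1)$ is described by $O(g)$ bits.
\end{proof}

For an irregular group, we look up $T[p..p+q+g-1)$ in a hash table. Only if it is new do we store it, and insert its $g$ $q$-grams into another hash table $H$. These insertions take $2^{O(g)}=n^{o(1)}$ time in total.

\paragraph{Buffers.}
Number the positions of an item from $0$. For a dyadic interval $J\subseteq[0..g)$ of offsets, let $K_J=\bigcap_{a\in J}[a..a+q)$, which has $q-|J|+1$ positions. We define a tree of {\em types} $(J,K)$, where $K\subseteq K_J$ is an interval.
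\begin{itemize}
\item The root is $([0..g),K_{[0..g)})$.
\item If $K\ne K_J$, the only child of $(J,K)$ extends $K$ by one adjacent position of $K_J$.
\item If $K=K_J$ and $|J|>1$, the children are $(J',K)$ and $(J'',K)$, where $J'$ and $J''$ are the halves of $J$.
\end{itemize}
The leaves are the types $(\{a\},[a..a+q))$. Each $J$ appears in at most $|J|+1$ types, so the depth is $O(g)$.

A {\em node} is a type $(J,K)$ together with an assignment of bits to the positions in $K$. The nodes of root type are kept in a hash table. Each node points to its at most two children, which are created when first needed.

The {\em record} of an item for type $(J,K)$ consists of its bits at the positions $\bigcup_{a\in J}[a..a+q)\setminus K$. There are fewer than $3|J|$ of them. Every non-leaf node has a buffer of fewer than $c_J=\lfloor L/(12|J|)\rfloor$ records, which fits in $L/4$ bits.

To insert an item, we add its record to the root node that agrees with it. When a buffer reaches $c_J$ records, we {\em flush} $c_J$ of them. If $K$ is extended, each record goes to the child that agrees with its bit at the new position. If $J$ is halved, each record is copied to both children. The records are trimmed to their new types, and a leaf that receives a record is simply marked.

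A flush takes constant time by table lookup. Capacities do not decrease along a path, so a child that overflows is restored by a single flush of its own.

\paragraph{Queries.}
The following invariant holds for every inserted item and every offset $a$. Consider the path of nodes that agree with the item and lead to the leaf type of $a$. Either the item has a record in a buffer on that path, or the leaf is marked.

Given $Q$, we first look it up in $H$. If $a=a(Q)$ is defined, we place $Q$ at positions $[a..a+q)$, which determines such a path. At each node we check, with one table lookup, whether some record agrees with $Q$. At the leaf we check the mark. Any match comes from a substring of $T$.

Finally we check the starting positions that belong to no processed group. They form two intervals of length at most $2g$. We cut $Q$ into $O(1)$ pieces of at most $L/8$ bits. For each piece, a table returns the bit mask of the alignments in the interval at which it matches, and we intersect the masks.

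By Lemma~\ref{lem:sampling} and the invariant, every occurrence is detected. The query time is $O(g)$.

\paragraph{Analysis.}
An item contributes at most one record to each type. Grouping the intervals $J$ by their length $e=1,2,4,\ldots,g$, the amortized number of flushes per item is at most
\[
\sum_e\frac ge\,(e+1)\cdot O\!\left(\frac eL\right)=O\!\left(\frac{g^2}L\right)=O(1).
\]
So the expected total time is $O(n/g)$, or $O(L/g)$ per word.

If $g\le\frac12\log L$, the buffers can be omitted. The $q$-grams that agree with a root node are described by an offset and $g-1$ further bits, which gives $g2^{g-1}\le L$ possibilities. The root stores them as a bitmap. An item sets its $g$ bits with one precomputed mask, and a query reads one bit, so the query time is $O(1)$.

\begin{theorem}\label{thm:upper}
For any fixed pattern length $q=O(\log_\sigma n)$ and any $1\le g\le\sqrt{\log n}$, there is an online index that appends each word in expected amortized time $O(\min(\log_\sigma n,(\log n)/g))$, and decides whether a $q$-gram occurs in worst-case time $O(g)$. Query time $O(1)$ is achieved with expected amortized time $O(\min(\log_\sigma n,\log n/\log\log n))$ per word.
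\end{theorem}

The second bound equals that of Theorem~\ref{thm:tradeoff} for $t_q=O(1)$, on every alphabet. For repeat detection we take $g=\Theta(\sqrt{\log n})$ if $\log\sigma\le\sqrt{\log n}$, and the plain hash table otherwise. The total time is $O(N\min(\log_\sigma n,\sqrt{\log n}))$, within a factor $O(\log\log n)$ of Theorem~\ref{thm:total}.

\section{Conclusion}

We have shown that, for online algorithms, the factor $\sqrt{\log n}$ in sublinear-time text indexing is inherent up to doubly logarithmic terms. It arises because the number of cells written per word, multiplied by the number of epochs that a search must visit, is about $\log n$. The same bound holds for LZ77 parsing, and it persists when answers are delayed by $n^{1-o(1)}$ symbols. On a binary text, an index with optimal query time cannot be built online in time $o(n/\log\log n)$, and this is tight for patterns of a fixed length.

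The fully offline question of \cite{MNN} remains open. Our result shows that an algorithm that improves the exponent $1/2$ must read more than $n/2^{\sqrt{\log n}}$ symbols ahead of its answers. On the algorithmic side, our index handles one pattern length. We do not know whether the same online bounds can be reached for all lengths at once, or for LZ77 parsing. It would also be interesting to close the remaining $\log\log n$ gap.

\end{document}
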